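\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\newcommand{\Cx}{\mathbb C}
\newcommand{\omin}{\otimes_{\min}}
\newcommand{\omax}{\otimes_{\max}}
\newcommand{\cmax}{\mathrm{cmax}}
\newcommand{\ocmax}{\otimes_{\cmax}}
\newcommand{\NSG}{NSG(N,K)^*}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title{Connes' embedding problem and Tsirelson's problem without free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Junge, Navascu\'es,
Palazuelos, P\'erez-Garc\'ia, Scholz and Werner: Kirchberg's form of Connes'
embedding problem is equivalent to the matrix valued version of Tsirelson's
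problem. The proof passes directly between unitaries and measurements. One
direction evaluates a partition of unity on the generators of the free group.
The other rounds unitaries to finite spectrum and compares two Gram matrices.
The only tools are functional calculus, the Hahn--Banach theorem and the GNS
construction.
\end{abstract}

\section{Introduction}

There are two ways of expressing that two quantum laboratories are separate.
One can give each laboratory its own Hilbert space and form the tensor product,
or one can put all observables on one space and ask that those of the first
laboratory commute with those of the second. Tsirelson's problem, which grew out
of \cite{Tsirelson}, is whether the two descriptions predict the same
statistics.

The same alternative distinguishes the minimal from the maximal tensor product
of C*-algebras. Kirchberg \cite{Kirchberg} proved that Connes' embedding problem
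\cite{Connes} has a positive answer exactly when these two products agree for
the full C*-algebras of free groups, a statement known as the QWEP conjecture.
Junge, Navascu\'es, Palazuelos, P\'erez-Garc\'ia, Scholz and Werner \cite{JNP}
linked the two questions as follows; see Fritz \cite{Fritz} for independent
work.

\begin{thm}\label{main}
The QWEP conjecture implies that every behavior of commuting measurements is
also a behavior of measurements of tensor product form. In the other direction,
if the same holds for matrix valued behaviors, then the QWEP conjecture holds
and Connes' embedding problem has a positive answer.
\end{thm}

Ozawa \cite{OzawaCEC} later showed that scalar behaviors suffice for the
converse. All these questions are now known to have negative answers
\cite{MIP}, and Theorem \ref{main} is the step which carried that conclusion
from quantum information to operator algebras. Explicit counterexamples have
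recently been presented in \cite{WZ,GYZ}. None of these later results is used
here.

The proof in \cite{JNP} works with an intermediate object, the free product
$\ell_\infty^K*\dots*\ell_\infty^K$. It moves Kirchberg's conjecture to this
algebra and back by means of Boca's theorem \cite{Boca} and the local lifting
property. It then relates the algebra to behaviors by means of Kasparov's
dilation theorem and Pisier's linearization theorem \cite{Pisier}, which rests
on the extension of completely bounded maps. The accounts in
\cite{Fritz,OzawaCEC,Goldbring} and \cite[Chapter 16]{PisierBook} also work
with this free product, and so also have to compare it with a free group
algebra. Related equivalences are obtained in \cite{FKPT} from the tensor theory
of operator systems. Frei \cite{Frei} gives a short argument from Connes'
problem to Tsirelson's, which covers one direction and synchronous behaviors
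only.

In this paper we prove Theorem \ref{main} with no intermediate algebra, and with
no theorem on extending or lifting completely positive maps. Two observations
make this possible. First, a behavior involves only one measurement operator of
each party at a time. So one can replace projections by continuous functions of
the free generators, and never has to extend this replacement to products.
Second, a matrix valued behavior records the distances $\norm{U\xi_i-\xi_j}$,
where $U$ is the unitary attached to a measurement. If the vectors $\xi_i$ form
part of an orbit, the same is therefore true in every other realization of that
behavior.

The ingredients have antecedents. The dilation in Lemma \ref{dilation} is known,
and we use it essentially in the form given by Ozawa
\cite[Section 4]{OzawaAC}. Proposition \ref{embedding} can be read as an
explicit lifting of measurements. Its closest relatives are the factorizations
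through $\ell_\infty^K$ in \cite[Lemma 7]{JNP} and the work of Goldbring and
Hart \cite{GH}, who lift measurements along quotient maps using the lifting
property of $\ell_\infty^K$. The distance computation in Lemma \ref{converse}
is a vector version of the idea behind Pisier's theorem \cite{Pisier}, and Gram
matrices indexed by words are familiar from \cite{NPA}. Our contribution is the
direct route, on which these elementary forms are enough.

Sections \ref{sec:tsirelson}, \ref{sec:connes} and \ref{sec:nsg} recall the
definitions of \cite{JNP}. The proof is in Section \ref{sec:proof}.

\section{Tsirelson's problem}\label{sec:tsirelson}

Fix the number $N$ of settings and the number $K$ of outcomes. Throughout, $x,y$
run from $1$ to $N$ and $a,b$ from $1$ to $K$. Inner products are linear in the
second variable, and $e_{ij}$ denotes a matrix unit.

A \emph{measurement} on a Hilbert space $\HH$ is a family $(E_a)_a$ of positive
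operators with sum $1$. It is \emph{projective} if the $E_a$ are mutually
orthogonal projections. A \emph{model} $(E,F)$ consists of measurements
$(E^x_a)_a$ for Alice and $(F^y_b)_b$ for Bob, on a common space $\HH$, such
that every $E^x_a$ commutes with every $F^y_b$. It is projective if all its
measurements are. It is a \emph{tensor model} if $\HH=\HH_A\otimes\HH_B$, with
$E^x_a\in B(\HH_A)\otimes1$ and $F^y_b\in1\otimes B(\HH_B)$.

A model and a state $\omega$ on $M_n\otimes B(\HH)$ produce the \emph{matrix
valued behavior}
\begin{equation}\label{behavior}
 p_{ij}(a,b|x,y)=\omega(e_{ij}\otimes E^x_aF^y_b),\qquad 1\le i,j\le n .
\end{equation}
As in \cite{JNP}, a state is any positive unital functional, normal or not. Let
$Q'_n(N,K)$ be the set of behaviors of projective models, and let
$Q_n(N,K)\subset Q'_n(N,K)$ be the set of behaviors of projective tensor models.
Tsirelson's problem asks whether $Q_1(N,K)=Q'_1(N,K)$ for all $N,K$. Its matrix
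valued version asks whether $Q_n(N,K)=Q'_n(N,K)$ for all $n,N,K$.

We will need to pass between states and vectors. Vectors
$\xi_1,\dots,\xi_n\in\HH$ with $\sum_i\norm{\xi_i}^2=1$ define a vector state
with $\omega(e_{ij}\otimes T)=\ip{\xi_i}{T\xi_j}$. For a general state $\omega$
there are a unital $*$-representation $\rho$ of $B(\HH)$ and vectors $\eta_i$
such that
\begin{equation}\label{gns}
 \omega(e_{ij}\otimes T)=\ip{\eta_i}{\rho(T)\eta_j},\qquad T\in B(\HH).
\end{equation}
Indeed, if $(\theta,\Omega)$ is the GNS representation of $\omega$, take
$\rho(T)=\theta(1\otimes T)$ and $\eta_i=\theta(e_{1i}\otimes1)\Omega$.

\section{Connes' embedding problem}\label{sec:connes}

Let $C^*(\FF_N)$ be the full C*-algebra of the free group on $g_1,\dots,g_N$.
Its representations correspond to arbitrary $N$-tuples of unitaries. By a
\emph{commuting pair} $(U,V)$ we mean two $N$-tuples of unitaries on one Hilbert
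space with $U_xV_y=V_yU_x$ for all $x,y$. We call it a \emph{tensor pair} if the
space is $\HH_A\otimes\HH_B$, with $U_x\in B(\HH_A)\otimes1$ and
$V_y\in1\otimes B(\HH_B)$.

For $z$ in the algebraic tensor product
$M_n\otimes C^*(\FF_N)\otimes C^*(\FF_N)$, let $z(U,V)$ be the operator obtained
from the representation $g_x\otimes1\mapsto U_x$, $1\otimes g_y\mapsto V_y$. The
maximal and minimal C*-norms are
\begin{equation}\label{cstarnorms}
 \norm z_{\max}=\sup_{\text{commuting pairs}}\norm{z(U,V)},\qquad
 \norm z_{\min}=\sup_{\text{tensor pairs}}\norm{z(U,V)}.
\end{equation}
If $C^*(\FF_N)$ acts faithfully on $\HH_0$, then $\norm z_{\min}$ is the norm of
$z$ in $M_n\otimes B(\HH_0\otimes\HH_0)$. If the two norms agree for $n=1$, they
agree for all $n$, since a $*$-isomorphism is completely isometric.

Following \cite{JNP}, we take the QWEP conjecture in the form
\[
 C^*(\FF_N)\omin C^*(\FF_N)=C^*(\FF_N)\omax C^*(\FF_N)\quad\text{for all }N.
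\]
Kirchberg's theorem \cite{Kirchberg} says that this holds if and only if every
II$_1$ factor with separable predual embeds in an ultrapower of the hyperfinite
II$_1$ factor. Here, as in \cite{JNP}, that theorem serves only to justify the
mention of Connes' problem in Theorem \ref{main}.

\section{Non-signalling operator systems and their norms}\label{sec:nsg}

The space $\NSG$ of \cite{JNP} is spanned by selfadjoint symbols $e^x_a$,
subject only to the relation that $\sum_ae^x_a$ does not depend on $x$. This sum
is the unit. An element
\[
 t=\sum_{x,y,a,b}t^{xy}_{ab}\otimes e^x_a\otimes e^y_b
 \;\in\;M_n\otimes\NSG\otimes\NSG
\]
can be evaluated in any model, giving
$t(E,F)=\sum t^{xy}_{ab}\otimes E^x_aF^y_b$. In the operator system
$\NSG\ocmax\NSG$, the element $t$ is positive when $t(E,F)\ge0$ in all models.
In $\NSG\omin\NSG$, it is positive when $t(E,F)\ge0$ in all tensor models. In
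any operator system $\norm t\le1$ means
$\left(\begin{smallmatrix}1&t\\t^*&1\end{smallmatrix}\right)\ge0$, so the two
norms are
\begin{equation}\label{osnorms}
 \norm t_{\cmax}=\sup_{\text{models}}\norm{t(E,F)},\qquad
 \norm t_{\min}=\sup_{\text{tensor models}}\norm{t(E,F)}.
\end{equation}

\section{The two problems are equivalent}\label{sec:proof}

We prove the following statement. The equivalence of (a) and (b), taken over all
$N$, is \cite[Theorem 5]{JNP}.

\begin{thm}\label{equivalence}
For each $N$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $C^*(\FF_N)\omin C^*(\FF_N)=C^*(\FF_N)\omax C^*(\FF_N)$.
\item[(b)] For every $K$, the identity map between $\NSG\omin\NSG$ and
 $\NSG\ocmax\NSG$ is a complete isometry.
\item[(c)] $Q_n(N,K)=Q'_n(N,K)$ for all $n$ and $K$.
\end{enumerate}
\end{thm}

The first half of Theorem \ref{main} is the case $n=1$ of (a)$\Rightarrow$(c),
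and the second half is (c)$\Rightarrow$(a).

We begin with the known fact that every model dilates to a projective one.

\begin{lem}\label{dilation}
For every model $(E,F)$ there are a projective model $(\tilde E,\tilde F)$ and
an isometry $J$ such that $J^*\tilde E^x_a\tilde F^y_bJ=E^x_aF^y_b$ for all
$x,y,a,b$. If $(E,F)$ is a tensor model, so is $(\tilde E,\tilde F)$.
\end{lem}

\begin{proof}
Given a measurement $(E_a)_a$ on $\HH$, let $c$ be the column with entries
$E_a^{1/2}$. Since $c^*c=1$, the matrix
\[
 R=\begin{pmatrix}0&c^*\\ c&1-cc^*\end{pmatrix}\in M_{K+1}(B(\HH)),
\]
indexed by $0,\dots,K$, is a selfadjoint unitary. Put
$\tilde E_1=R(e_{00}+e_{11})R$ and $\tilde E_a=Re_{aa}R$ for $a\ge2$. This is a
projective measurement. The $(0,0)$ entry of $\tilde E_a$ is $E_a$, and all its
entries lie in the C*-algebra generated by $E_1,\dots,E_K$.

Do this for every measurement of the model. On
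$\Cx^{K+1}\otimes\HH\otimes\Cx^{K+1}$, let Alice's matrices act on the first two
factors and Bob's on the last two. They commute because their entries do, and
$J\xi=\delta_0\otimes\xi\otimes\delta_0$ is the required isometry. For a tensor
model, the new operators act on the two factors of
$(\Cx^{K+1}\otimes\HH_A)\otimes(\HH_B\otimes\Cx^{K+1})$.
\end{proof}

\begin{remark}[projective and general measurements]\label{povm}
Replacing $\omega$ by the state
$X\mapsto\omega\big((1\otimes J)^*X(1\otimes J)\big)$, we see that the behaviors
of all models lie in $Q'_n(N,K)$, and those of all tensor models lie in
$Q_n(N,K)$. Since compression does not increase norms, both suprema in
\eqref{osnorms} may be restricted to projective models.
\end{remark}

Let $\lambda_a=e^{2\pi ia/K}$. A projective model determines the commuting pair
\begin{equation}\label{unitaries}
 U_x=\sum_a\lambda_aE^x_a,\qquad V_y=\sum_b\lambda_bF^y_b .
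\end{equation}
To go back, fix continuous functions $f_1,\dots,f_K\ge0$ on the unit circle with
$\sum_af_a=1$ and $f_a(\lambda_b)=\delta_{ab}$, for instance by interpolating
linearly in the angle. Any commuting pair then determines the model
\begin{equation}\label{measurements}
 E^x_a=f_a(U_x),\qquad F^y_b=f_b(V_y).
\end{equation}
Both constructions preserve tensor form, and \eqref{unitaries} followed by
\eqref{measurements} returns the original projective model. This places $\NSG$
inside $C^*(\FF_N)$ itself.

\begin{prop}\label{embedding}
Define a unital linear map $\iota:\NSG\to C^*(\FF_N)$ by
$\iota(e^x_a)=f_a(g_x)$. For $t\in M_n\otimes\NSG\otimes\NSG$ write
$\hat t=(\mathrm{id}\otimes\iota\otimes\iota)(t)$. Then
\[
 \norm t_{\cmax}=\norm{\hat t}_{\max}\qquad\text{and}\qquad
 \norm t_{\min}=\norm{\hat t}_{\min}.
\]
\end{prop}

\begin{proof}
The map is well defined because $\sum_af_a(g_x)=1$ for every $x$. For a
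commuting pair $(U,V)$ we have $\hat t(U,V)=t(E,F)$, where $(E,F)$ is the model
\eqref{measurements}. Thus $\norm{\hat t}_{\max}$ is the supremum of
$\norm{t(E,F)}$ over a class of models which contains all projective ones. By
Remark \ref{povm}, it equals $\norm t_{\cmax}$. The same argument with tensor
pairs and tensor models gives the second equality.
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}]
The first implication is immediate from Proposition \ref{embedding}. Assume (b),
and let $p\in Q'_n(N,K)$ be given by \eqref{behavior}. For every $t$,
\[
 |\omega(t(E,F))|\le\norm t_{\cmax}=\norm t_{\min}=\norm{\hat t}_{\min}.
\]
Let $C^*(\FF_N)$ act faithfully on $\HH_0$. Then $\hat t\mapsto\omega(t(E,F))$
is a well defined unital functional of norm one on a subspace of
$M_n\otimes B(\HH_0\otimes\HH_0)$. A Hahn--Banach extension $\omega'$ is unital
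and of norm one, hence a state, and
\[
 p_{ij}(a,b|x,y)=\omega'\big(e_{ij}\otimes f_a(g_x)\otimes f_b(g_y)\big).
\]
This is a behavior of a tensor model, so $p\in Q_n(N,K)$ by Remark \ref{povm}.
\end{proof}

We turn to (c)$\Rightarrow$(a). Let $G=\FF_N\times\FF_N$. The group ring
$\Cx[G]$ is dense in $C^*(\FF_N)\omax C^*(\FF_N)$, and
$\norm\cdot_{\min}\le\norm\cdot_{\max}$. In view of \eqref{cstarnorms}, the next
lemma therefore completes the proof of Theorem \ref{equivalence}.

\begin{lem}\label{converse}
If \textup{(c)} holds, then $\norm{z(U,V)}\le\norm z_{\min}$ for every
$z=\sum_wz_ww\in\Cx[G]$ and every commuting pair $(U,V)$.
\end{lem}

\begin{proof}
Cut the circle into $K$ half-open arcs ending at $\lambda_1,\dots,\lambda_K$.
The corresponding spectral projections $E^x_a$ of $U_x$ and $F^y_b$ of $V_y$
form a projective model, and the unitaries \eqref{unitaries} of this model are
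within $2\pi/K$ of the given ones in norm. Since $K$ is arbitrary and $z(U,V)$
is norm continuous in $(U,V)$, we may assume that $(U,V)$ has the form
\eqref{unitaries}. Let $\pi$ be the representation of $G$ that it defines.

Let $S\subset G$ consist of the identity and the elements $(g_x^{\pm1},1)$ and
$(1,g_y^{\pm1})$. Choose a ball $W=S^d$ containing the support of $z$, and put
$n=|W|$. Take any vector $\xi$ with $\norm\xi^2=1/n$, and set
\[
 \xi_w=\pi(w)\xi,\qquad w\in W.
\]
These vectors and the model $(E,F)$ define a behavior in $Q'_n(N,K)$. By (c) and
\eqref{gns}, there are a projective tensor model $(\tilde E,\tilde F)$, a
representation $\rho$ and vectors $\eta_w$ such that
\[
 \ip{\eta_v}{\rho(\tilde E^x_a\tilde F^y_b)\eta_w}
 =\ip{\xi_v}{E^x_aF^y_b\,\xi_w},\qquad v,w\in W.
\]
Let $(\tilde U,\tilde V)$ be the tensor pair obtained from
$(\tilde E,\tilde F)$ by \eqref{unitaries}, and let $\sigma$ be the
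representation of $G$ defined by the unitaries $\rho(\tilde U_x)$ and
$\rho(\tilde V_y)$. Then $\sigma(z)=\rho(z(\tilde U,\tilde V))$ has norm at most
$\norm z_{\min}$. Multiplying the last display by $1$, $\lambda_a^{\pm1}$ or
$\lambda_b^{\pm1}$ and summing over $a,b$ gives
\begin{equation}\label{gram}
 \ip{\eta_v}{\sigma(s)\eta_w}=\ip{\xi_v}{\pi(s)\xi_w},
 \qquad s\in S,\quad v,w\in W.
\end{equation}
In particular, $(\eta_w)$ and $(\xi_w)$ have the same Gram matrix.

Now suppose that $s\in S$ and that $w$ and $sw$ lie in $W$. As $\sigma(s)$ and
$\pi(s)$ are unitary, \eqref{gram} yields
\begin{align*}
 \norm{\sigma(s)\eta_w-\eta_{sw}}^2
 &=\norm{\eta_w}^2+\norm{\eta_{sw}}^2
   -2\operatorname{Re}\ip{\eta_{sw}}{\sigma(s)\eta_w}\\
 &=\norm{\pi(s)\xi_w-\xi_{sw}}^2=0 .
\end{align*}
By induction on word length, $\eta_w=\sigma(w)\eta$ for all $w\in W$, where
$\eta$ is the vector indexed by the identity. The equality of the Gram matrices
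gives $\norm\eta=\norm\xi$ and
\[
 \norm{\pi(z)\xi}=\Big\lVert\sum_wz_w\xi_w\Big\rVert
 =\Big\lVert\sum_wz_w\eta_w\Big\rVert
 =\norm{\sigma(z)\eta}\le\norm z_{\min}\norm\xi .
\]
Since $\xi$ was arbitrary up to normalization and $\pi(z)=z(U,V)$, the lemma
follows.
\end{proof}

\begin{remark}[vector states]
At the end of \cite[Section 5]{JNP}, the matrix valued problem is phrased with
vector states and general measurements on both sides. Lemma \ref{converse} covers
that version too. It applies \textup{(c)} only to behaviors of vector states,
and by Remark \ref{povm} any realization in a tensor model will do.
\end{remark}

\section{Summary}

We have obtained Theorems 1 and 5 of \cite{JNP}, and the fact that projective
and general measurements give the same behaviors, from one explicit dilation and
the substitutions \eqref{unitaries} and \eqref{measurements}. Because the
functions $f_a(g_x)$ already lie in $C^*(\FF_N)$, Kirchberg's conjecture never
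has to be transferred to another algebra. This removes free products, Boca's
theorem and lifting properties from the argument. In the converse direction, the
identity $\sigma(s)\eta_w=\eta_{sw}$ does the work of the extension and
linearization theorems.

\end{document}
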